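# Stable traveling solitons at every subcritical velocity in Lorentz-violating systems

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct Lorentz-violating theories of two scalar fields in which one fixed Lagrangian has first-order equations for traveling solitons at every velocity of an interval. The superpotential is arbitrary, and the motion rotates its gradient flow. For the usual cubic superpotential we classify all solitons that end on its extrema. They include, at each velocity, a family labeled by an integration constant, which we prove to be nonlinearly stable. Outside the interval no localized soliton ends on these vacua. We also prove existence and stability for general potentials and Lorentz-violating couplings that obey an explicit inequality. Finally, we give closed-form stable solitons for all $|v|<1$ in a quartic theory with two light cones.

## 1 Introduction

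Kostelecký and Samuel observed that string theory allows Lorentz symmetry to break spontaneously [1]. The low-energy effects of such a breaking are described by field theories with fixed background tensors, such as the electrodynamics of Carroll, Field and Jackiw [2] and the standard-model extension of Colladay and Kostelecký [3]. In these theories boosts no longer produce a moving soliton from a static one. Its existence, shape and stability must be established anew at each velocity.

Barreto, Bazeia and Menezes [4] studied kinks in this setting. They found traveling waves when the violation can be removed by a change of coordinates, and static Bogomol'nyi solutions for a vector coupling that cannot be removed. De Souza Dutra, Hott and Barone [5] extended the static construction to vector functions of the fields. They noted that stability had not been analyzed when the background vector has a time component. Bazeia *et al.* [6] treated a tensor coupling between two fields and showed that its static kinks are linearly stable.

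The closest work to ours is that of de Souza Dutra and Correa [7], who combined both couplings and presented traveling solitons with a free integration constant. As we explain below, their potential depends on the velocity, and their first-order equations leave out the force due to the vector functions. Later papers studied the configurational entropy of these solutions [8], higher-derivative models [9], and collisions and quantum corrections of one-field kinks [10, 11]. Cadoni and Gaeta [12] examined speed selection in coupled wave equations with different limiting speeds. To our knowledge, none of these works gives a classification or a nonlinear stability proof over a range of velocities in a fixed theory whose Lorentz violation cannot be removed.

Here we obtain both, within the class of Lagrangians of [7]. We find first-order equations valid for any superpotential and determine their exact range of velocities (Results 1 and 2). For the superpotential used in [7] we classify the solitons that end on its extrema, for all positive couplings (Result 3). We then prove nonlinear stability, together with an existence theorem that needs no superpotential (Results 4 and 5). Lastly, we solve in closed form a model in which the tensor and vector couplings are both present (Result 6).

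## 2 The model

The Lagrangian density introduced in [7] is

$$
\begin{aligned}
\mathcal L={}&\tfrac12\partial_\mu\phi\,\partial^\mu\phi+\tfrac12\partial_\mu\chi\,\partial^\mu\chi-G^\mu(\phi,\chi)\partial_\mu\phi-F^\mu(\phi,\chi)\partial_\mu\chi\\
&-\gamma k^{\mu\nu}(\partial_\mu\phi\,\partial_\nu\phi+\partial_\mu\chi\,\partial_\nu\chi)-pk^{\mu\nu}\partial_\mu\phi\,\partial_\nu\chi-V(\phi,\chi),
\end{aligned}\tag{1}
$$

in $1+1$ dimensions with $\eta^{\mu\nu}=\mathrm{diag}(1,-1)$. We take the constant tensor $k^{\mu\nu}$ symmetric, since its antisymmetric part gives a total derivative. With $q=(\phi,\chi)^T$ and $A^\mu=(G^\mu,F^\mu)^T$,

$$
\mathcal L=\tfrac12\partial_\mu q^TK^{\mu\nu}\partial_\nu q-A^\mu\cdot\partial_\mu q-V,\qquad
K^{\mu\nu}=\begin{pmatrix}\eta^{\mu\nu}-2\gamma k^{\mu\nu}&-pk^{\mu\nu}\\-pk^{\mu\nu}&\eta^{\mu\nu}-2\gamma k^{\mu\nu}\end{pmatrix}.\tag{2}
$$

We assume that all functions are smooth and that $K^{00}$ is positive definite. The potential is nonnegative and stays away from zero as $|q|\to\infty$. It has finitely many zeros, at least two, each with positive definite Hessian. These are the vacua. By adding a total derivative we arrange that $A^\mu$ vanishes on them.

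The *sector* $(a,b)$ consists of the profiles that differ by a function in the Sobolev space $H^1(\mathbb R)$ from a smooth path equal to the vacuum $a$ far to the left and to the vacuum $b$ far to the right.

We look for solutions $q=Q(u)$ with $u=x-vt$. Put $w_\mu=(-v,1)$ and

$$
M=-K^{\mu\nu}w_\mu w_\nu,\qquad A_v=w_\mu A^\mu,\qquad \Omega=w_\mu(F^\mu_\phi-G^\mu_\chi),\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.\tag{3}
$$

The equations of motion become

$$
MQ''+\Omega(Q)\,JQ'=\nabla V(Q).\tag{4}
$$

A *soliton* is a nonconstant solution of (4) in some sector. We call it *localized* if $\int|Q'|\,du<\infty$, as happens whenever its tails are exponential. Multiplying (4) by $Q'$ and integrating gives

$$
\tfrac12Q'^TMQ'=V(Q),\tag{5}
$$

where the integration constant vanishes because both sides are integrable.

In [7], $M$ is reduced to a multiple of the identity by a linear change of the fields, and the potential is prescribed in the new variables. One vacuum then lies at $\phi=\chi=[2(1-\tilde\beta)]^{-1/2}$, with $\tilde\beta=-M_{12}/M_{11}$. Since $\tilde\beta$ generally depends on $v$, different velocities belong to different theories. Moreover, the first-order equations used there imply $MQ''=\nabla V$. Their solutions satisfy (5), but they satisfy (4) only if $\Omega$ vanishes along the orbit. We want to keep the Lagrangian fixed and retain $\Omega$.

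**First-order equations.** Take $p=0$ for the moment, so that $M$ is the identity times $m(v)=1-v^2+2\gamma k^{\mu\nu}w_\mu w_\nu$. For a superpotential $W(\phi,\chi)$ and a constant vector $\kappa^\mu$, choose

$$
V=\tfrac12|\nabla W|^2,\qquad G^\mu=\kappa^\mu W_\chi,\qquad F^\mu=-\kappa^\mu W_\phi.\tag{6}
$$

The velocity does not appear in (6). Define

$$
\beta(v)=\kappa^1-v\kappa^0,\qquad \alpha(v)^2=m(v)-\beta(v)^2.\tag{7}
$$

The quadratic polynomial $m-\beta^2$ has a negative leading coefficient. We assume it is positive at $v=0$, as it is for small Lorentz violation, and call its roots $v_-<0<v_+$.

If $H$ is the Hessian matrix of $W$ at $Q(u)$, Eq. (4) reads

$$
mQ''=H\nabla W+\beta\,(\mathrm{tr}H)\,JQ'.\tag{8}
$$

Suppose $m\neq0$, let $\alpha$ be either square root in (7), real or imaginary, and set $r=mQ'-(\alpha+\beta J)\nabla W$. Every symmetric $2\times2$ matrix obeys $JH+HJ=(\mathrm{tr}H)J$, so (8) is equivalent to

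$$
r'=H\,[\nabla W-(\alpha-\beta J)Q'].
$$

Since $(\alpha-\beta J)(\alpha+\beta J)=m$, this is the same as

$$
r'=-\frac1m\,H(\alpha-\beta J)\,r.\tag{9}
$$

In particular $r=0$ solves it, and we obtain the following.

**Result 1.** *In the theory (6), for every $v\in(v_-,v_+)$ and either sign of $\alpha$, the solutions of*

$$
mQ'=(\alpha+\beta J)\nabla W(Q)\tag{10}
$$

*solve the full equations of motion.*

At any one velocity, (10) is a Bogomol'nyi equation [13] of the type found for static fields in [4, 5]. The new feature of (6) is that the same Lagrangian has such an equation at all these velocities.

As a first example, let $\psi=\phi+i\chi$ and $W=\frac12|\psi|^2-\frac14|\psi|^4$. This model has a circle of vacua, but Result 1 did not use the assumptions on the vacua. Equation (10) becomes $m\psi'=(\alpha+i\beta)(1-|\psi|^2)\psi$, with solutions

$$
\psi=e^{ic}\left(1+e^{-2\alpha u/m}\right)^{-(\alpha+i\beta)/(2\alpha)},\qquad c\in\mathbb R .
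$$

We next ask whether (10) misses any solitons. Let $Q$ be a soliton of any velocity that tends, as $u\to-\infty$, to a local minimum $a$ of $W$. By (5) we have $m>0$ and $Q'\to0$, so $r\to0$. Choose the root with $\mathrm{Re}\,\alpha\ge0$.

For large negative $u$ the matrix $H$ is uniformly positive, so $N=r^\dagger H^{-1}r$ is comparable to $|r|^2$. Because $r^\dagger Jr$ is purely imaginary, (9) gives

$$
N'=-\frac{2\,\mathrm{Re}\,\alpha}{m}\,|r|^2+r^\dagger(H^{-1})'r,\qquad \left|r^\dagger(H^{-1})'r\right|\le C|Q'|\,|r|^2.\tag{11}
$$

Here and below, $C$ denotes a positive constant.

If $v_-<v<v_+$, then $\alpha>0$, and $N'\le0$ for large negative $u$. A nonnegative, nonincreasing function that tends to zero at $-\infty$ must vanish. Thus $r=0$ on a half-line, and hence everywhere by the linear equation (9).

For any other velocity, $\mathrm{Re}\,\alpha=0$ and $|N'|\le C|Q'|N$. Therefore

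$$
N(u)\le N(u_1)\exp\Big(C\int_{u_1}^u|Q'|\Big).
$$

If $Q$ is localized, letting $u_1\to-\infty$ gives $r\equiv0$ again. When $\alpha$ is imaginary and nonzero, the imaginary part of $r=0$ says that $\nabla W(Q)\equiv0$. When $\alpha=0$, the equation $r=0$ makes $W(Q)$ constant, which forces $Q\equiv a$ since $a$ is a strict minimum. In both cases $Q$ is constant, a contradiction.

Equation (8) is invariant under $(W,\beta)\to(-W,-\beta)$ and under $(u,\beta)\to(-u,-\beta)$. The argument therefore also covers maxima of $W$ and the end $u\to+\infty$.

**Result 2.** *Consider solitons of the theory (6) with at least one end at a local extremum of $W$. For $v\in(v_-,v_+)$, every such soliton obeys (10). For all other velocities, including $v_\pm$, no such localized soliton exists.*

**Energy and momentum.** Return briefly to the general theory (2). With $\pi=\partial\mathcal L/\partial\dot q$, the conserved energy and momentum are $E=\int(\pi\cdot\dot q-\mathcal L)\,dx$ and $P=-\int\pi\cdot q'\,dx$. Substituting $\partial_\mu q=\delta^0_\mu(\dot q+vq')+w_\mu q'$, we find for any configuration and any $v$

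$$
E-vP=\frac12\int(\dot q+vq')^TK^{00}(\dot q+vq')\,dx+S_v[q],\tag{12}
$$

$$
S_v[q]=\int f_v\,dx,\qquad f_v=\tfrac12q'^TMq'+A_v(q)\cdot q'+V(q).\tag{13}
$$

The Euler–Lagrange equation of $S_v$ is (4).

In the theory (6) we have $A_v=-\beta J\nabla W$. For $v\in(v_-,v_+)$, completing the square in the sector $(a,b)$ gives

$$
S_v[q]=\alpha\,\Delta W+\frac1{2m}\int\big|mq'-(\alpha+\beta J)\nabla W\big|^2dx,\qquad \Delta W=W(b)-W(a).\tag{14}
$$

A soliton obeying (10) thus has the least energy among all configurations with its sector and its momentum. Its energy and momentum satisfy $E-v_1P\ge\alpha(v_1)\Delta W$ for every $v_1$ in the interval, with equality at $v_1=v$. Differentiating at that point, we get

$$
P=-\frac{d\alpha}{dv}\,\Delta W,\qquad E=\Big(\alpha-v\frac{d\alpha}{dv}\Big)\Delta W.\tag{15}
$$

For instance, $\gamma=0$ and $\kappa^\mu=(\kappa,0)$ give

$$
v_\pm=\pm\frac1{\sqrt{1+\kappa^2}},\qquad E^2=(\Delta W)^2+\frac{P^2}{1+\kappa^2}.
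$$

For $\kappa\ne0$, the limiting speed lies strictly inside the light cone.

Although this dispersion relation has relativistic form, the moving solitons are not transformed static ones. By (10), the orbit in the $(\phi,\chi)$ plane meets $\nabla W$ at a constant angle whose squared sine is $\beta^2/m$. For $\kappa^\mu\ne0$ this ratio takes each value at most twice, because $m$ has two distinct roots and $\beta^2$ does not. A change of spacetime coordinates leaves the orbit unchanged. Hence a soliton covered by Result 2 can be related in this way to at most one other velocity of the interval. A velocity-dependent orbit is familiar from Walker's domain wall in ferromagnets [14].

**The complete set of solitons.** We now take the superpotential used in [7], up to an overall sign,

$$
W=\lambda\phi-\frac\lambda3\phi^3-\mu\phi\chi^2,\qquad\lambda,\mu>0.\tag{16}
$$

Its static kinks in the Lorentz-invariant theory are well known [15, 16]. Up to a total derivative, the vector terms (6) reduce to the single vertex $-(\lambda+\mu)\phi^2\kappa^\nu\partial_\nu\chi$. Since $\kappa^\nu$ is arbitrary, the strength of this vertex is not tuned. Equation (10) becomes

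$$
\begin{aligned}
m\phi'&=\alpha(\lambda-\lambda\phi^2-\mu\chi^2)+2\beta\mu\phi\chi,\\
m\chi'&=\beta(\lambda-\lambda\phi^2-\mu\chi^2)-2\alpha\mu\phi\chi.
\end{aligned}\tag{17}
$$

The reflection $\phi\to-\phi$ reverses the sign of $\alpha$, so we take $\alpha>0$.

The vacua are $a_\pm=(\pm1,0)$, where $W=\pm2\lambda/3$, and $s_\pm=(0,\pm c_*)$ with $c_*=\sqrt{\lambda/\mu}$, where $W=0$. The Jacobian of the flow has determinant $\det H/m$ and trace $\alpha\,\mathrm{tr}H/m$. So the minimum $a_-$ of $W$ is a source, the maximum $a_+$ is a sink, and $s_\pm$ are saddles. All four are hyperbolic, and connecting orbits have exponential tails. Since $dW/du=\alpha|\nabla W|^2/m$, every bounded half-orbit converges to a vacuum.

Let $D_-$ and $D_+$ be the parts of the region $\lambda\phi^2/3+\mu\chi^2<\lambda$ with $\phi<0$ and $\phi>0$. Then $W$ is negative in $D_-$, positive in $D_+$, and zero on their boundaries.

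For $|c|<c_*$, let $Q_c$ be the solution with $Q_c(0)=(0,c)$. There $m\phi'=\alpha(\lambda-\mu c^2)>0$, so the orbit passes from $D_-$ to $D_+$. As $W$ increases, it stays in $D_+$ for $u>0$ and tends to $a_+$. Likewise it tends to $a_-$ as $u\to-\infty$.

Conversely, an orbit from $a_-$ to $a_+$ must meet the axis $\phi=0$. It does so only once, because $W=0$ on that axis. At the crossing $\phi'\ge0$, so $|\chi|\le c_*$, and equality is excluded because $s_\pm$ are fixed points. The orbit is therefore one of the $Q_c$.

Finally, let $e$ be the stable eigenvector at a saddle, with eigenvalue $\Lambda<0$. Then $\Lambda\,e^THe=\alpha|He|^2/m$, so $e^THe<0$. The two incoming separatrices thus lie in the two opposite wedges where $W<0$. One wedge belongs to $D_-$, and the other lies in $\phi>0$. Followed backward, both separatrices keep $W<0$. The first stays in $D_-$ and comes from $a_-$, while the second can never cross $\phi=0$. So exactly one orbit joins $a_-$ to each saddle. The same argument for the unstable eigenvector gives exactly one orbit from each saddle to $a_+$.

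Together with Result 2, this classifies the solutions of the second-order equations.

**Result 3.** *Let $\lambda,\mu>0$ and $v\in(v_-,v_+)$. Up to translations and $\phi\to-\phi$, the solitons with an end at $a_+$ or $a_-$ are exactly the family $Q_c$, $|c|<c_*$, and four elementary solitons $a_-\to s_\pm$ and $s_\pm\to a_+$. Their energy and momentum are given by (15), with $\Delta W=4\lambda/3$ for the family and $\Delta W=2\lambda/3$ for the elementary solitons.*

**Existence and stability.** We return to the general Lagrangian (1), with $p$ arbitrary. For a translation-invariant set $\mathcal M$ of solitons of velocity $v$, put

$$
\mathrm{dist}(t)=\inf_{Q\in\mathcal M}\Big(\|q(t)-Q\|_{H^1}+\|\dot q(t)+vQ'\|_{L^2}\Big).\tag{18}
$$

We call $\mathcal M$ *stable* if, for each $\varepsilon>0$, every solution of the nonlinear field equations with small enough $\mathrm{dist}(0)$ exists for all time and has $\mathrm{dist}(t)<\varepsilon$.

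Suppose that, at the velocity considered, $M$ is positive definite and

$$
A_v^TM^{-1}A_v\le2\delta\,V\quad\text{for all }q,\text{ with some }\delta<1.\tag{19}
$$

For the theories (6), these conditions say precisely that $v_-<v<v_+$. By the Cauchy–Schwarz inequality, they imply

$$
f_v\ge(1-\sqrt\delta)\left(\tfrac12q'^TMq'+V\right).\tag{20}
$$

A bound on $S_v$ then bounds $\|q'\|_{L^2}$, $\int V$ and $\int\sqrt V\,|q'|$. The last of these bounds $\sup|q|$.

In the coordinates $(t,u)$, the principal part of the field equations conserves the positive quantity $\int(\dot q^TK^{00}\dot q+q'^TMq')$. The remaining terms are Lipschitz from bounded sets of $H^1\times L^2$ to $L^2$. Duhamel iteration gives unique local solutions, and they conserve $E-vP$, as one sees by approximating with smooth data. By (12) and (20), they are global.

Let $d(a,b)$ be the infimum of $S_v$ in the sector $(a,b)$. By (20), $d(a,a)=0$ and $d(a,b)>0$ for $a\ne b$. Joining profiles that are constant outside a bounded interval shows that $d$ obeys the triangle inequality. When $A_v=0$, the existence of minimizers under a strict triangle inequality is known [17]. To include $A_v$ and obtain stability, we follow the compactness method of Cazenave and Lions [18].

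Let $q_n$ be a sequence in the sector $(a,b)$, $a\neq b$, with $S_v[q_n]\to d(a,b)$. Surround the vacua by small, separated open discs in which $V$ is comparable to the squared distance from the center. Let $Z_n$ be the set of $u$ for which $q_n(u)$ lies in no disc.

The $q_n$ are uniformly Hölder continuous, so $V(q_n)\ge1/C$ on an interval of fixed length around each point of $Z_n$. Since $\int V(q_n)$ is bounded, $Z_n$ is covered by a bounded number of unit intervals. Pass to a subsequence and group the intervals that stay a bounded distance apart. This gives points $u_n^1<\dots<u_n^l$ of $Z_n$ whose gaps diverge, with all of $Z_n$ within a fixed distance of them.

Along a further subsequence, $q_n(\cdot+u_n^j)$ converges locally uniformly to a profile $Q^j$, and the derivatives converge weakly. Between consecutive groups, $q_n$ stays in a single disc. Hence $Q^j$ lies in a sector $(b_{j-1},b_j)$, with $b_0=a$ and $b_l=b$. It is not constant, because $Q^j(0)$ lies in no disc. Lower semicontinuity and $f_v\ge0$ give

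$$
d(a,b)\ge\sum_jS_v[Q^j]\ge\sum_jd(b_{j-1},b_j)\ge d(a,b).\tag{21}
$$

Equality holds throughout, so each $Q^j$ is a minimizer and hence a soliton.

Equality also forces the integral of $f_v$ over each window $|u-u_n^j|\le R$ to converge to its value for $Q^j$. The terms containing $V$ and $A_v$ converge separately. So $\int q_n'^TMq_n'$ converges too, and the convergence on the window is strong in $H^1$. Outside the windows, the limit of $\int f_v$ is arbitrarily small for large $R$, and by (20) it controls the $H^1$ distance to the vacua there. We conclude that

$$
\Big\|\,q_n-a-\sum_{j=1}^l\big[Q^j(\cdot-u_n^j)-b_{j-1}\big]\Big\|_{H^1}\to0.\tag{22}
$$

If $d(a,b)<d(a,b')+d(b',b)$ for every third vacuum $b'$, then (21) forces $l=1$. In that case every minimizing sequence approaches the set $\mathcal M$ of minimizers in $H^1$.

This last property implies stability. Take solutions $q_n$ whose initial distance (18) tends to zero, and arbitrary times $t_n$. The minimizers share the bounds that follow from (20), and $|\nabla V|^2+|A_v|^2\le CV$ on bounded sets. Hence $|S_v[Q+\xi]-S_v[Q]|\le C\|\xi\|_{H^1}$ for small $\xi$, uniformly in $Q\in\mathcal M$. The conserved values of $E-vP$ therefore tend to $d(a,b)$. By (12), $q_n(t_n)$ is a minimizing sequence and $\|\dot q_n+vq_n'\|_{L^2}\to0$ at $t_n$. So the distance at $t_n$ tends to zero.

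**Result 4.** *Consider the theory (1) at any velocity for which $M$ is positive definite and (19) holds. Every sector $(a,b)$, $a\neq b$, that obeys the strict triangle inequality contains a soliton minimizing $S_v$, and the set of these minimizers is stable. This applies in particular to the sector with the smallest $d(a,b)$, and to both the kink and the antikink when there are two vacua.*

In the model (16), Eq. (14) shows that all members of a minimizing chain obey (17) with $\alpha>0$, if the chain joins the ends of one of the orbits found above. Since $W$ then increases along the chain, $l=1$ in the elementary sectors, and the elementary solitons are stable.

In the sector $(a_-,a_+)$ the triangle inequality is an equality, so one more step is needed. A chain there is either a single $Q_c$ or a pair of elementary solitons through $s_+$ or $s_-$. Center the elementary solitons at the points where $W=\mp\lambda/3$. Let $L(c)$ be the distance between the points where $W(Q_c)$ takes these two values. It is continuous in $c$, because $dW/du>0$.

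If $c_n\to c_*$, then $Q_{c_n}$ is a minimizing sequence with $Q_{c_n}(0)\to s_+$. The convergence in (22) is uniform, so the limiting chain must pass through $s_+$. Thus $Q_{c_n}$ approaches the superposition of the two elementary solitons through $s_+$, with separation $L(c_n)+o(1)$. In particular $L(c)\to\infty$ as $c\to c_*$.

Now let any minimizing sequence $q_n$ split through $s_+$, with separations $L_n\to\infty$. By the intermediate value theorem, for large $n$ there is $c_n\in[0,c_*)$ with $L(c_n)=L_n$, and necessarily $c_n\to c_*$. Then $q_n$ and a translate of $Q_{c_n}$ approach the same superposition, so their difference tends to zero in $H^1$. The same holds for $s_-$. Every minimizing sequence therefore approaches the family, and the stability argument applies.

**Result 5.** *In the model (16), for all $\lambda,\mu>0$ and $v\in(v_-,v_+)$, each elementary soliton is stable up to translations, and the set of all translates of all the $Q_c$ is stable. As $c\to\pm c_*$, the soliton $Q_c$ splits into two elementary solitons whose separation diverges.*

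The critical dependence on an integration constant, exhibited in [7] for $\lambda=\mu$ and $\lambda=4\mu$, thus occurs for all positive couplings and at every allowed velocity of one theory.

**Closed-form solitons with two light cones.** For an explicit example with $p\ne0$, put $\theta=(\phi+\chi)/\sqrt2$ and $\varphi=(\chi-\phi)/\sqrt2$. Choose $p=2\gamma$ and $pk^{\mu\nu}=\epsilon\,\kappa^\mu\kappa^\nu$, where $\kappa^\mu\neq0$, $\epsilon>0$ and $2\epsilon(\kappa^0)^2<1$. The following Lagrangian is of the form (1):

$$
\begin{aligned}
\mathcal L={}&\tfrac12\partial_\mu\theta\,\partial^\mu\theta+\tfrac12\partial_\mu\varphi\,\partial^\mu\varphi-\epsilon(\kappa^\mu\partial_\mu\theta)^2+2(1+\epsilon-\theta^2)\,\varphi\,\kappa^\mu\partial_\mu\theta\\
&-\tfrac12(1-\theta^2)^2-(\epsilon+2\theta^2)\varphi^2.
\end{aligned}\tag{23}
$$

The eigenvalues of $M$ are $1-v^2$ and $1-v^2+2\epsilon\beta^2$, so the two fields have different light cones.

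For $|v|<1$, write $\omega=\sqrt{1-v^2}$, $h=\beta/\omega$ and $y=1-\theta^2$. Expanding the squares verifies the identity

$$
\begin{aligned}
f_v={}&\tfrac12(\omega\theta'-y)^2+\tfrac12(\omega\varphi'+2\theta\varphi)^2+\epsilon(\varphi-\beta\theta')^2+\omega\theta'(\varphi-hy)^2\\
&+\omega\left[(y-h^2y^2)\theta'-(\theta\varphi^2)'\right].
\end{aligned}\tag{24}
$$

The second line is a total derivative. All four squared expressions vanish on the profile $Q=(\theta,\varphi)$ given by

$$
\theta=\tanh\frac{x-vt}{\sqrt{1-v^2}},\qquad
\varphi=\frac{\kappa^1-v\kappa^0}{\sqrt{1-v^2}}\;\mathrm{sech}^2\frac{x-vt}{\sqrt{1-v^2}}.\tag{25}
$$

So $Q$ is a critical point of $S_v$ and solves (4). Its orbit is the parabola $\varphi=h(v)(1-\theta^2)$, which changes with the velocity.

From (24), $S_v[Q]=\frac43\omega-\frac{16}{15}\beta^2/\omega$. The solution is a critical point of $E-vP$, so $P=-dS_v[Q]/dv$. For $\kappa^\mu=(\kappa,0)$ this gives

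$$
E=\frac{4}{3\sqrt{1-v^2}}+\frac{16\,\kappa^2v^2}{15\,(1-v^2)^{3/2}}.\tag{26}
$$

Since $S_v[Q]$ can be negative, (19) can fail here, and we prove stability by the local Lyapunov method of [19]. Equation (24) gives $S_v[Q+\xi]-S_v[Q]=B(\xi)+O(\|\xi\|_{H^1}^3)$, with

$$
\begin{aligned}
B(\xi)=\int\Big[&\tfrac12(\omega\xi_1'+2\theta\xi_1)^2+\tfrac12(\omega\xi_2'+2\theta\xi_2+2\varphi\xi_1)^2\\
&+\epsilon(\xi_2-\beta\xi_1')^2+y(\xi_2+2h\theta\xi_1)^2\Big]du.
\end{aligned}\tag{27}
$$

As $y>0$, the form $B$ is nonnegative. Its first and last terms show that it vanishes only for $\xi\propto(y,-2h\theta y)\propto Q'$. Applying the identity

$$
\int(\omega g'+2\theta g)^2\,du=\int\left[\omega^2g'^2+(4-6y)g^2\right]du
$$

to the first two terms, and using $\varphi=hy$, we find

$$
B(\xi)\ge C^{-1}\|\xi\|_{H^1}^2-C\int y\,|\xi|^2du.\tag{28}
$$

Suppose that $B(\xi_n)\to0$ for a sequence of unit $H^1$ norm that is orthogonal to $Q'$ in $L^2$. Any weak limit has $B=0$ and is orthogonal to $Q'$, so it vanishes. Since $y$ decays, $\int y|\xi_n|^2\to0$, which contradicts (28). Hence $B(\xi)\ge C^{-1}\|\xi\|_{H^1}^2$ for $\xi\perp Q'$.

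By the implicit function theorem, a profile close to the translates of $Q$ can be written, after a translation, as $Q+\xi$ with $\xi\perp Q'$ and $\|\xi\|_{H^1}$ comparable to its distance from them. By (12), the conserved quantity $E-vP-S_v[Q]$ is then comparable to $\mathrm{dist}(t)^2$ as long as this distance is small. By continuity in time, $\mathrm{dist}(t)\le C\,\mathrm{dist}(0)$ whenever $\mathrm{dist}(0)$ is small enough. This bound also extends the local solution to all times.

**Result 6.** *The fixed theory (23) has the exact soliton (25) for every $|v|<1$, and each of these solitons is stable up to translations.*

## 3 Conclusions

The vector functions (6) give any two-field superpotential a first-order description at every velocity of an interval, with no change of the Lagrangian. Every soliton in that interval that ends on an extremum of $W$ obeys the first-order equations, and no localized one exists outside it. For the cubic superpotential, this yields all such solitons, their exact dispersion relation, their critical splitting and their nonlinear stability. Stable traveling solitons also exist in the general theory (1) under the inequality (19), and the model (23) has them in closed form with two light cones. The stability results allow a time component of the background vector, the case that was not analyzed in [5].

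The profiles $Q_c$ are specified by the initial-value problem for (17); we have not expressed them in elementary functions. Their stability is that of the family, so the parameter $c$ may drift under a perturbation. We have not classified the solitons that join the two saddles $s_\pm$, and Result 2 does not exclude solutions with nonintegrable tails outside the velocity interval.
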